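# Katětov functors from invariant types, and unique extension of automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwiatkowska, Sullivan and Winkel proved that a linearly ordered Fraïssé structure with strong amalgamation and a local stationary weak independence relation has a Katětov functor. We replace these hypotheses by a necessary and sufficient condition: every type over a non-empty finite set has an invariant extension. It follows that every ω-categorical Ramsey structure has a Katětov functor. We also prove a strong form of their conjecture on unique extension of automorphisms, and answer their question about the oriented graph P(3).

## 1. Introduction

A *Fraïssé structure* is a countably infinite ultrahomogeneous structure $M$ in a countable language. Let $\mathrm{Age}_\omega(M)$ be the class of structures embeddable in $M$, and $\mathrm{Age}(M)$ its finitely generated members. Morphisms are embeddings.

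A *Katětov functor* is a functor $K$ from the non-empty members of $\mathrm{Age}(M)$ to $\mathrm{Age}_\omega(M)$, with natural embeddings $\eta_A:A\to K(A)$, such that every extension of $A$ in $\mathrm{Age}(M)$ generated by one further point embeds in $K(A)$ over $A$. Kubiś and Mašulović [KM, Corollaries 3.9 and 3.12] proved that if such a functor exists, then $\mathrm{Age}_\omega(M)$ is *group-extensible*. This means that each of its members has a copy $A\subseteq M$ with a group embedding $\mathrm{Aut}(A)\to\mathrm{Aut}(M)$ sending each automorphism to an extension of itself. Their group embedding is also topological.

### Previous results

Müller [Mü] proved group-extensibility for structures with a local stationary independence relation (SIR). The best general result I know for ordered structures is the main theorem of Kwiatkowska, Sullivan and Winkel.

> **[KSW, Theorem 4.4].** A linearly ordered Fraïssé structure with strong amalgamation and a local stationary weak independence relation (SWIR) has a Katětov functor.

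Grebík [Gr] found an ordered structure in an infinite language with no Katětov functor. Sullivan and Winkel [SW] recently showed that universality of $\mathrm{Aut}(M)$ does not imply group-extensibility.

A stronger demand on an infinite $A$ is that it have a copy whose automorphisms all extend *uniquely*. This is known for the random graph [He], the random tournament [Ja], non-trivial transitive free amalgamation structures in finite languages [Bi], the generic poset [KSW2], and the generic ordered graph [KSW, Proposition 6.1]. Conjecture 6.2 of [KSW] asserts it for the generic order expansions of all the structures covered by [Bi].

### New results

Write $c\equiv d$ if the tuples $c,d$ have the same quantifier-free type. Call $M$ *ordered* if $\mathrm{Aut}(M)$ preserves a linear order on $M$.

**Definition.** $M$ has the *invariant extension property* (IEP) if, for every non-empty finite tuple $a$ and every element $b$ of $M$, there are $N\supseteq M$ in $\mathrm{Age}_\omega(M)$ and $e\in N$ such that $ea\equiv ba$ and
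$$ac\equiv ac'\ \Longrightarrow\ eac\equiv eac'\qquad\text{for all finite tuples }c,c'\text{ in }M.\tag{1}$$

No compatibility is required between the extensions chosen for different $a$ and $b$.

**Theorem A.** An ordered Fraïssé structure has a Katětov functor if and only if it has the IEP. The "only if" direction holds for all Fraïssé structures.

Function symbols are allowed, and neither local finiteness nor strong amalgamation is assumed.

**Corollary B.** The following have Katětov functors.

1. Every ordered Fraïssé structure with a local SWIR.
2. Every ω-categorical Fraïssé structure whose age has the Ramsey property for embeddings.
3. The generic order expansions of the generic two-graph and of the semigeneric tournament.

Part 1 removes strong amalgamation from [KSW, Theorem 4.4]. The structures in part 3 have no local SWIR [KSW, §5.6]. So Theorem A is strictly stronger than that theorem even for finite relational languages with strong amalgamation.

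For relational Fraïssé structures $M_0,M_1$ with strong amalgamation in disjoint languages, the *free superposition* $M_0*M_1$ is the limit of the finite structures whose two reducts lie in the respective ages. The generic order expansion of $M_1$ is $(\mathbb Q,<)*M_1$.

**Theorem C.** Let $M=M_0*F$, where:

- $M_0$ is a relational Fraïssé structure with strong amalgamation, which either is ordered and has the IEP, or has a local SIR;
- $F$ is a transitive Fraïssé structure with free amalgamation, in a relational language of bounded arity, and is not an indiscernible set.

Let $A\in\mathrm{Age}_\omega(M)$ be infinite and let $G$ be any closed subgroup of $\mathrm{Aut}(A)$. Then $A$ can be embedded in $M$, with coinfinite image, so that restriction to $A$ is an isomorphism of topological groups from the setwise stabiliser of $A$ in $\mathrm{Aut}(M)$ onto $G$.

Thus exactly the automorphisms in $G$ extend, and each extends uniquely. The case $M_0=(\mathbb Q,<)$, $G=\mathrm{Aut}(A)$ **proves Conjecture 6.2 of [KSW]**. Bilge's theorem is the case where $M_0$ is a pure set and $G=\mathrm{Aut}(A)$.

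Finally, we settle the one ultrahomogeneous oriented graph left open in [KSW, Question 7.2].

**Theorem D.** The oriented graph $P(3)$ has a Katětov functor.

Several ideas are borrowed. Labelling one-point extensions by tuples and comparing labels lexicographically comes from [KM] and [KSW]. We combine this with the classical product of invariant types [Si, Chapter 2]. Adding one orbit at a time also appears in [SW]. Recognising points by their number of neighbours in $A$ goes back to Henson [He].

## 2. Adding an orbit

The class $\mathrm{Age}_\omega(M)$ consists of the countable structures whose finitely generated substructures embed in $M$. It is therefore closed under countable direct limits. If $M$ is ordered, then by ultrahomogeneity each member inherits a linear order, and all embeddings preserve these orders.

A *type over* a finite tuple $s$ is the quantifier-free type over $s$ of an element $b$ of an extension of $\langle s\rangle$ in $\mathrm{Age}_\omega(M)$. It is *proper* if $b\notin\langle s\rangle$. There are countably many types over $s$. A *$G$-structure* is a structure with an action of the group $G$ by automorphisms.

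We will use the following observation.

> $(*)$ If $M$ is relational with strong amalgamation and $b$ is not an entry of $a$, then any $e$ as in the definition of the IEP lies outside $M$.

Indeed, if $e=c\in M$, strong amalgamation gives $c'\ne c$ with $ac\equiv ac'$, contradicting (1).

A *local SWIR* is an $\mathrm{Aut}(M)$-invariant relation $b\perp_a c$ on non-empty finite tuples, depending only on the substructures they generate. It satisfies the following axioms and their left–right mirror images.

- *Existence:* for all $a,b,c$ there is $b'$ with $b'a\equiv ba$ and $b'\perp_a c$.
- *Stationarity:* if $ba\equiv b'a$, $b\perp_a c$ and $b'\perp_a c$, then $bac\equiv b'ac$.
- *Monotonicity:* $b\perp_a cd$ implies $b\perp_a c$ and $b\perp_{ac}d$.

The converse of monotonicity, called *transitivity*, follows [KSW, Lemma 2.9]. A local SIR is a symmetric local SWIR.

**Lemma 2.1.** If $M$ has a local SWIR, then it has the IEP. Moreover, $e$ can be chosen so that, for $y\in M$ and non-empty tuples with $td\equiv ac$ in $M$,
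$$ytd\equiv eac\iff yt\equiv ba\text{ and }y\perp_t d.\tag{2}$$

*Proof.* Let $C_0\subseteq C_1\subseteq\cdots$ be finitely generated substructures containing $a$, with union $M$. Choose $b_n$ with $b_na\equiv ba$ and $b_n\perp_a C_n$. By monotonicity and stationarity, $b_n$ and $b_{n+1}$ have the same type over $C_n$. Hence the structures $\langle C_n,b_n\rangle$ form a direct system, with limit $N=\langle M,e\rangle$.

For large $n$ we have $eac\equiv b_nac$ and $b_n\perp_a c$. So (2) follows from ultrahomogeneity, invariance and stationarity. Taking $y=b_n$, $t=a$ and $d=c'$ in (2), with $n$ large, gives (1). ∎

**Lemma 2.2.** Suppose that $M$ is ordered and has the IEP, or that $M$ has a local SIR. Let $X\in\mathrm{Age}_\omega(M)$ be a $G$-structure, $s$ a non-empty finite tuple in $X$, and $p$ a type over $s$. Then $X$ extends to a $G$-structure $X'\in\mathrm{Age}_\omega(M)$, generated by $X$ and elements $(e_t)_{t\in Gs}$, such that $ge_t=e_{gt}$ and $e_s$ realises $p$.

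If $M$ is relational with strong amalgamation and $p$ is proper, then the $e_t$ are distinct and lie outside $X$.

*Proof.* Choose $a\equiv s$ in $M$, and $b\in M$ realising the copy of $p$ over $a$. Fix $N$ and $e$ as in the IEP. In the SIR case take them from Lemma 2.1.

Let $Z\subseteq Y\in\mathrm{Age}_\omega(M)$, and let $t\equiv a$ be a tuple in $Z$. Call $y\in Y$ *$t$-generic over $Z$* if $ytd\equiv eac$ whenever $d$ is a tuple in $Z$, $c$ is a tuple in $M$, and $td\equiv ac$. This notion has three properties.

- **(G1)** Some extension of $Y$ in $\mathrm{Age}_\omega(M)$ contains an element that is $t$-generic over $Y$. To see this, embed $Y$ in $M$ with $t\mapsto a$, take $e$, and use (1).
- **(G2)** Genericity passes to subsets of $Z$ containing $t$.
- **(G3)** If $y$ is $t$-generic over $td$, $y'$ is $t'$-generic over $t'd'$, and $td\equiv t'd'$, then $ytd\equiv y't'd'$.

For $t_1,\dots,t_n\in Gs$, call $(y_1,\dots,y_n)$ a *generic sequence for* $(t_1,\dots,t_n)$ if it lies in an extension of $X$ in $\mathrm{Age}_\omega(M)$ and each $y_i$ is $t_i$-generic over $X\cup\{y_1,\dots,y_{i-1}\}$. Such sequences exist by (G1), and their subsequences are generic by (G2).

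Let $g\in G$, let $(y_i)$ be generic for $(t_i)$, and let $(y_i')$ be generic for $(gt_i)$. Induction on $n$ using (G3) gives
$$y_1\dots y_n\,d\ \equiv\ y_1'\dots y_n'\,g(d)\qquad\text{for all tuples }d\text{ in }X.\tag{3}$$

Fix a linear order on $Gs$. For finite $J\subseteq Gs$, let $X_J$ be generated by $X$ and a generic sequence $(e_t)_{t\in J}$ for the increasing enumeration of $J$. If $J\subseteq J'$, then (3) with $g=1$ gives a unique embedding $X_J\to X_{J'}$ over $X$ respecting the labels. Let $X'$ be the direct limit. It lies in $\mathrm{Age}_\omega(M)$, and $e_s$ realises $p$.

To extend the action, it suffices to show that $(e_{gt_1},\dots,e_{gt_n})$ is generic for $(gt_1,\dots,gt_n)$ whenever $t_1<\dots<t_n$. For then, by (3), the map $g$ together with $e_t\mapsto e_{gt}$ is a permutation of the generators preserving quantifier-free types. It extends uniquely to an automorphism, and uniqueness makes these automorphisms an action.

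In the ordered case, use the lexicographic order on $Gs$. It is $G$-invariant, so the requirement holds.

In the SIR case, use any order. We show that adjacent terms of a generic sequence can be swapped. Work inside $M$ and use (2). Suppose that $t,t'$ lie in $Z$, that $y$ is $t$-generic over $Z$, and that $y'$ is $t'$-generic over $Z\cup\{y\}$. Let $d$ be a tuple in $Z$ containing $t$ and $t'$. From $y'\perp_{t'}dy$ we get $y'\perp_d y$, and hence $y\perp_d y'$. Together with $y\perp_t d$, transitivity gives $y\perp_t dy'$. So $y$ is $t$-generic over $Z\cup\{y'\}$, while $y'$ is $t'$-generic over $Z$ by (G2).

For the last assertion, $(*)$ shows that an element generic over $Z$ lies outside $Z$. ∎

## 3. The characterisation

### Proof of Theorem A

**Necessity.** Let $K$ be a Katětov functor. Let $N$ be the direct limit of the structures $K(B)$, for non-empty finitely generated $B\subseteq M$, along the images under $K$ of the inclusions. The maps $\eta_B$ identify $M$ with a substructure of $N$.

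Given $a$ and $b$, put $A=\langle a\rangle$ and choose $e\in K(A)$ with $e\,\eta_A(a)\equiv ba$. Suppose $ac\equiv ac'$. Let $\alpha:\langle ac\rangle\to\langle ac'\rangle$ be the corresponding isomorphism, and let $\iota,\iota'$ be the inclusions of $A$ in these two structures. Since $\alpha\iota=\iota'$, the embedding $K(\alpha)$ sends $K(\iota)e$ to $K(\iota')e$. By naturality it sends $ac$ to $ac'$. Hence $eac\equiv eac'$ in $N$.

**Sufficiency.** Let $M$ be ordered with the IEP, and put $G=\mathrm{Aut}(M)$. Starting from $M$, apply Lemma 2.2 successively to the countably many pairs $(s,p)$ with $s$ in $M$. The union is a $G$-structure $N\supseteq M$ in $\mathrm{Age}_\omega(M)$. In it, every type over a non-empty tuple $s$ of $M$ has a realisation fixed by the stabiliser of $s$.

For each non-empty $A\in\mathrm{Age}(M)$ choose an embedding $\eta_A:A\to M$. Let $K(A)$ be the set of points of $N$ fixed by the pointwise stabiliser of $\eta_A(A)$ in $G$. This is a substructure containing $\eta_A(A)$. By the choice of $N$, every one-point extension of $A$ embeds in it over $A$.

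Given an embedding $\alpha:A\to B$, choose $g\in G$ with $g\eta_A=\eta_B\alpha$, and put $K(\alpha)=g|_{K(A)}$. Two choices of $g$ differ by an element fixing $\eta_A(A)$ pointwise, so they agree on $K(A)$. Since $g\eta_A(A)\subseteq\eta_B(B)$, we have $gK(A)\subseteq K(B)$. Independence of the choice of $g$ gives functoriality, and $\eta$ is natural by construction. ∎

### Proof of Corollary B

**Part 1** follows from Lemma 2.1 and Theorem A.

**Part 2.** By [KPT], the Ramsey property implies that $G=\mathrm{Aut}(M)$ is extremely amenable: every continuous action of $G$ on a non-empty compact Hausdorff space has a fixed point. Applying this to the space of linear orders on $M$ shows that $M$ is ordered.

Open subgroups of extremely amenable groups are extremely amenable [BPT]. So the stabiliser $G_a$ fixes a point of the compact space of complete types over $M$ extending $\mathrm{tp}(b/a)$. (Fixed points on type spaces are also studied in [Su].) Realise this type by $e$ in a countable elementary extension $N$. By ω-categoricity $N\cong M$, and (1) holds by ultrahomogeneity. Theorem A applies.

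**Part 3.** The IEP passes to free superpositions. If $b$ is an entry of $a$, take $e=b$. Otherwise, by $(*)$, each reduct has a suitable extension by one new point, and we superpose the two.

The order $(\mathbb Q,<)$ and the generic two-graph have Katětov functors [KSW, §§5.2 and 3.2], so they have the IEP. It remains to check the IEP for the semigeneric tournament.

Its age consists of the oriented graphs in which non-adjacency is an equivalence relation, whose classes are called *parts*, and which satisfy a parity condition: the number of arcs from any two points of one part to any two points of another is even. Let $S$ be finite and $b\notin S$.

If the part of $b$ misses $S$, put $e$ in a new part. Let it copy $b$ on $S$, and set $e\to x$ for all other $x$.

Otherwise fix $s\in S$ in the part of $b$, and put $e$ in that part. Let $e$ copy $b$ on the other parts that meet $S$, and copy $s$ on the parts that miss $S$. The parity condition holds because it involves only two parts at a time.

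In both cases the relation between $e$ and $x$ depends only on the type of $x$ over $S$. This needs checking only in the second case, when $x\notin S$ shares a part with some $s'\in S$ outside the part of $b$. There it follows from the parity condition for $\{s,b\}$ and $\{s',x\}$. The language is binary, so (1) follows. ∎

### The hypotheses are needed

The order cannot be dropped from Theorem A. The generic $n$-anticlique-free oriented graph has a SWIR, hence the IEP, but no Katětov functor [KSW, §3.3].

An order alone does not suffice either, even in a finite language and for a much weaker conclusion.

**Proposition 3.1.** There is an ordered Fraïssé structure $M$ in a finite relational language, with strong amalgamation, and an $A\in\mathrm{Age}_\omega(M)$ such that every copy of $A$ in $M$ has an automorphism that does not extend to $M$.

*Proof.* Consider finite linear orders with a unary predicate $P$, an equivalence relation $E$ on $P$, and a ternary relation assigning to each $q\notin P$ a linear order $<_q$ on $P/E$. This class has strong amalgamation: amalgamate the orders and equivalence relations, then extend each $<_q$ to all classes. Let $M$ be its limit.

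Let $A$ be $(\mathbb Q,<)$, with every point in $P$ and with infinitely many $E$-classes, all dense. By back-and-forth, $\mathrm{Aut}(A)$ induces every permutation of $A/E$.

Suppose $A\subseteq M$ and every automorphism of $A$ extends. The orders induced on $A/E$ by the points $q\in M\setminus P$ then form a non-empty countable family invariant under all permutations. This is impossible, since a linear order on a countably infinite set has continuum many images under permutations. ∎

## 4. Proof of Theorem C

We build a copy $N$ of $M$ around $A$, one $G$-orbit at a time. Certain orbits will be recognisable from their types over $A$, and these will force every automorphism preserving $A$ to come from $G$.

### 4.1 Edges and flexible types

An *edge* is a set of at least two points that is the set of entries of a tuple in a relation of the language of $F$. A union $B\cup C$ is a *free amalgam* if each of its edges lies in $B$ or in $C$. The class $\mathrm{Age}_\omega(F)$ is closed under free amalgams of countably many structures over a common substructure, as one checks on finite subsets.

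Since $F$ is transitive, any bijection between edgeless sets preserves the relations of $F$. Since $F$ is not indiscernible, it has an edge. Fix an edge $E$ of least size $r\ge2$, and a point $v\in E$.

An *$F$-type over* $B$ is an extension $B\cup\{x\}\in\mathrm{Age}_\omega(F)$ of the $F$-reduct of $B$ by one new point. We have the following construction.

> $(**)$ Let $Z_1,\dots,Z_k\subseteq B$ be disjoint sets of size $r-1$ with edgeless union. There is an $F$-type over $B$ whose edges through $x$ are exactly the sets $Z_i\cup\{x\}$.

To obtain it, freely amalgamate $k$ copies of $E$ over $v=x$. Identify the copies of $E\setminus\{v\}$ with the $Z_i$, and freely amalgamate the result with $B$.

The *support* of an $F$-type over $A$ is the set of points of $A$ sharing an edge with $x$. Its *degree* is the size of its support. Call an $F$-type $q$ over $A$ *flexible* if it has finite degree and, for each finite $S\subseteq A$, there are $F$-types over $A$ of arbitrarily large finite degree that agree with $q$ on $S$. Degree and flexibility are $\mathrm{Aut}(A)$-invariant.

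**Lemma 4.1.** For every finite $S\subseteq A$, there are flexible types of arbitrarily large degree with support disjoint from $S$.

*Proof.* The arity is bounded. So Ramsey's theorem gives an infinite $I\subseteq A\setminus S$ such that either $I$ is edgeless, or for some $k\ge2$ all $k$-subsets of $I$ are edges.

In the first case, split $I$ into blocks of size $r-1$, each with a fixed bijection to $E\setminus\{v\}$. For a finite union $T$ of blocks, let $q_T$ be given by $(**)$.

In the second case, fix $a\in I$. For finite $T\subseteq I\setminus\{a\}$ with $|T|\ge k-1$, give $x$ the type of $a$ over $T$. Let $q_T$ be the free amalgam of this extension with $A$ over $T$.

In either case $q_T$ has support $T$. If $T\subseteq T'$, then $q_T$ and $q_{T'}$ agree on every set disjoint from $T'\setminus T$. Hence each $q_T$ is flexible. ∎

### 4.2 The construction

We construct $G$-structures $A=N_0\subseteq N_1\subseteq\cdots$ in $\mathrm{Age}_\omega(M)$. For $n\geq1$, the set $N_n\setminus N_{n-1}$ will be a single orbit $Gw_n$, whose points have *level* $n$. Points of $A$ have level $0$. We maintain two conditions.

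- Every point has an open stabiliser in $G$.
- Every edge not contained in $A$ has a unique point of highest level, its *top*. Each point is the top of only finitely many edges.

In particular, each point outside $A$ has an $F$-type over $A$ of finite degree.

Call a set *closed* if it contains every edge whose top it contains. By induction on levels, every finite set lies in a finite closed set. If $S$ is closed, then $S\cup A$ is a free amalgam of $S$ and $A$.

A *task* is a pair $(S,p)$, where $S$ is non-empty, finite and closed, and $p$ is a proper type over $S$. Thus $p$ consists of a proper $M_0$-type $p_0$ and an $F$-type $p_1$. The task is *free* if $p_1$ has no edge through $x$ inside $(S\cap A)\cup\{x\}$. Only countably many tasks arise, so we can arrange to treat each at infinitely many stages.

Suppose stage $n$ treats $(S,p)$, where $S\subseteq N_{n-1}$. Let $d$ be the largest degree over $A$ of $w_1,\dots,w_{n-1}$, with $d=0$ if $n=1$. Choose an $F$-type $q$ over $A$, of finite degree and agreeing with $p_1$ on $S\cap A$, by the following rule.

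- **(a)** If the task is free, choose $q$ flexible and of degree greater than $d$, using Lemma 4.1.
- **(b)** Otherwise, choose $q$ of degree greater than $d$ if this is possible.
- **(c)** If it is not possible, obtain $q$ by free amalgamation over $S\cap A$. This $q$ is not flexible, since otherwise (b) would apply.

Let $T$ be the union of $S$ and the support of $q$. Freely amalgamate $S\cup\{x\}$, as given by $p_1$, with $(T\cap A)\cup\{x\}$, as given by $q$, over $(S\cap A)\cup\{x\}$. Since $S$ is closed, the result induces the existing structure on $T$. It is therefore an $F$-type $p_1'$ over $T$. By strong amalgamation, extend $p_0$ to a proper $M_0$-type $p_0'$ over $T$.

Let $t$ enumerate $T$. Apply Lemma 2.2 to the $M_0$-reduct of $N_{n-1}$ and to $p_0'$. It adds distinct new points $e_u$ for $u\in Gt$. Give $e_{gt}$ the $F$-type $gp_1'$ over $gT$, and add no other edges. This is well defined and $G$-invariant. The resulting $F$-structure is obtained by free amalgamations, so we have defined $N_n\in\mathrm{Age}_\omega(M)$.

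Put $w_n=e_t$. Then:

- $w_n$ realises $p$ and has $F$-type $q$ over $A$;
- the stabiliser of $w_n$ is the pointwise stabiliser of $T\supseteq S$;
- every edge with top $w_n$ lies in $S\cup\{w_n\}$ or in $(T\cap A)\cup\{w_n\}$.

The two conditions are maintained.

Let $N=\bigcup_nN_n$. By strong amalgamation, every proper type over a finite subset of $N$ extends to a task, and so is realised. Hence $N\cong M$. The set $A$ is coinfinite in $N$, and the action $G\to\mathrm{Aut}(N)$ is continuous and extends the action on $A$.

It remains to show that every $h\in\mathrm{Aut}(N)$ with $h(A)=A$ is the action of an element of $G$. Fix such an $h$.

### 4.3 Markers

A *marker* is a point of $N\setminus A$ whose $F$-type over $A$ is flexible. Let $Y$ be the set of markers. It is preserved by $G$ and by $h$. Each free task produces markers of arbitrarily high level.

If $w_n$ is a marker, then rule (a) or (b) was used, so its degree exceeds all earlier degrees. Thus the degree of a marker determines its level, and **$h$ preserves the level of every marker**.

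For a marker $w$, let $\mu(w)$ be the union of the edges with top $w$ that consist entirely of markers. Then $\mu(hw)=h\mu(w)$, and the same holds for elements of $G$.

**Lemma 4.2.** Let $\{z_1,\dots,z_k\}\subseteq N_m$ be a non-empty edgeless set of markers. There is a marker $w\notin N_m$ with $\mu(w)\cap N_m=\{z_1,\dots,z_k\}$.

*Proof.* Tasks with no edge through $x$ are free. Using such tasks repeatedly, add $k(r-2)$ markers outside $N_m$ to the given set, keeping it edgeless. Partition the resulting set $Z$ into sets $Z_i\ni z_i$ of size $r-1$.

Take a finite closed $S\supseteq Z$ and a task over $S$ whose $F$-type is given by $(**)$. This task is free, since $Z\cap A=\varnothing$. It produces a marker $w\notin N_m$. The edges with top $w$ are the sets $Z_i\cup\{w\}$ and some subsets of $A\cup\{w\}$. Hence $\mu(w)=Z\cup\{w\}$. ∎

**Step 1: on each finite subset of $Y$, $h$ agrees with an element of $G$.**

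Let $x_1,\dots,x_k\in Y\cap N_{m_1}$. By Lemma 4.2, choose successively markers $u_i\notin N_{m_i}$ with
$$\mu(u_i)\cap N_{m_i}=\{x_i\},$$
where $m_{i+1}$ is the level of $u_i$. The $u_i$ have distinct levels. They form an edgeless set, since an edge among them with top $u_i$ would put some $u_j$, $j<i$, in $\mu(u_i)\cap N_{m_i}=\{x_i\}$.

Apply Lemma 4.2 again to get a marker $w$ with $\mu(w)\cap N_{m_{k+1}}=\{u_1,\dots,u_k\}$. Since $hw$ has the same level as $w$, there is $g\in G$ with $gw=hw$. Now $g^{-1}h$ fixes $w$, commutes with $\mu$, and preserves levels of markers. It therefore fixes each $u_i$, and then each $x_i$.

**Step 2: $h$ agrees with an element of $G$ on all of $Y$.**

For each $a\in A$, a free task over $\{a\}$ produces a marker whose stabiliser in $G$ fixes $a$. So the continuous homomorphism $G\to\mathrm{Sym}(Y)$ is a topological embedding. The group $G$ is Polish, being closed in $\mathrm{Aut}(A)$, and a Polish subgroup of a Polish group is closed. By Step 1, $h|_Y$ lies in the closure of the image of $G$, hence in the image.

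Composing with an element of $G$, we may assume that $h$ fixes $Y$ pointwise.

**Step 3: $h$ is then the identity.**

Let $z\ne z'$ be points of $N$, and let $Z'$ be a set of $r-2$ markers different from both. The set $Z'\cup\{z\}$ is edgeless by minimality of $r$. Apply $(**)$ to this one set, over a finite closed set containing $Z'\cup\{z,z'\}$. A corresponding task produces $w\notin A$ such that $Z'\cup\{z,w\}$ is an edge and $Z'\cup\{z',w\}$ is not. So if $h$ fixes $w$, then $hz\ne z'$.

If $z\notin A$, the task is free, so $w$ is a marker and is fixed. As $z'$ was arbitrary, $h$ fixes $N\setminus A$ pointwise. Therefore $w$ is fixed when $z\in A$ too, and $h$ is the identity.

The setwise stabiliser of $A$ is thus exactly the image of $G$, and restriction to $A$ is the continuous inverse of the action map. ∎

## 5. Proof of Theorem D

### 5.1 Integer lifts

Encode an oriented graph on $X$ by the antisymmetric map $\varphi:X^2\to\mathbb Z/3$ with $\varphi(x,y)=1$ exactly when $x\to y$. For a poset, let $\rho(x,y)$ be $1$ if $x<y$, $-1$ if $x>y$, and $0$ otherwise.

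Cherlin's $P(3)$ is obtained by twisting the generic poset along a partition into three dense sets [Ch]. Its age consists of the oriented graphs
$$\varphi(x,y)=\rho(x,y)+c(y)-c(x)\pmod 3$$
arising from finite posets with a colouring $c:X\to\{0,1,2\}$.

A *lift* of $\varphi$ is an antisymmetric map $f:X^2\to\mathbb Z$ that reduces to $\varphi$ and satisfies
$$f(x,y)+f(y,z)+f(z,x)\le1\qquad\text{for all }x,y,z.\tag{4}$$
By antisymmetry, these cyclic sums lie in $\{-1,0,1\}$.

**Lemma 5.1.** A non-empty finite oriented graph embeds in $P(3)$ if and only if it has a lift. Two lifts differ by $v(x)-v(y)$ for some $v:X\to3\mathbb Z$, which is unique up to an additive constant.

*Proof.* An antisymmetric map with values in $\{-1,0,1\}$ satisfies (4) exactly when it is the map $\rho$ of a poset. So $\rho(x,y)+c(y)-c(x)$ is a lift.

Conversely, given a lift $f$, fix $o\in X$. Put $\rho(x,y)=f(o,x)+f(x,y)+f(y,o)$ and $c(x)=f(o,x)\bmod3$. Then $\rho$ has the same cyclic sums as $f$, so it defines a poset. This coloured poset yields $\varphi$.

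The cyclic sums of two lifts are congruent modulo $3$ and lie in $\{-1,0,1\}$, so they are equal. The difference $\delta$ of the lifts therefore satisfies $\delta(x,y)=\delta(x,o)-\delta(y,o)$. Take $v(x)=\delta(x,o)$. Uniqueness up to a constant is clear. ∎

### 5.2 The structure $K(X)$

For each non-empty $X\in\mathrm{Age}(P(3))$ choose a lift $f$. On $X^*=X\times\mathbb Z\times\{0,1\}$ define
$$f^*\big((x,k,i),(y,l,j)\big)=f(x,y)+k-l+(i-j)\mathbf 1_{x=y}.$$
This map is antisymmetric and satisfies (4). Indeed, a cyclic sum of $f^*$ equals that of $f$ if the three first coordinates are distinct. It has the form $i-j$ if exactly two coincide, and is $0$ if all coincide.

Let $W$ be the set of non-empty finite sequences in $X^*$. For $P,Q\in W$ put
$$\ell(P,Q)=\max_{s\in P}\min_{t\in Q}f^*(s,t),\qquad u(P,Q)=\min_{t\in Q}\max_{s\in P}f^*(s,t).$$
Then $\ell(P,Q)\le u(P,Q)=-\ell(Q,P)$. Let $D(P,Q)$ be the point of the interval $[\ell(P,Q),u(P,Q)]$ nearest to $f^*(P_1,Q_1)$, where $P_1,Q_1$ are the first entries. The map $D$ is antisymmetric and integer-valued.

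**Lemma 5.2.** $D$ satisfies (4).

*Proof.* Let $P,Q,R\in W$. Choose $z\in R$ with $f^*(z,s)\ge\ell(R,P)$ for all $s\in P$. Next choose $t\in Q$ with $f^*(t,z)\ge u(Q,R)$, and then $s\in P$ with $f^*(s,t)\ge u(P,Q)$. By (4) for $f^*$,
$$u(P,Q)+u(Q,R)+\ell(R,P)\le1.$$
By cyclic symmetry, this proves the claim whenever one of $D(P,Q)$, $D(Q,R)$, $D(R,P)$ equals its lower bound $\ell$. Otherwise each of the three is at most the value of $f^*$ on the first entries, and (4) for $P_1,Q_1,R_1$ finishes the proof. ∎

Let $3\mathbb Z$ act on $W$ by shifting all the $\mathbb Z$-coordinates of a sequence simultaneously. Shifting $P$ by $3m$ adds $3m$ to $D(P,Q)$. So $D\bmod3$ defines an oriented graph on the countable set
$$K(X)=W/3\mathbb Z.$$
The restriction of $D$ to a set of representatives is a lift. By Lemma 5.1, $K(X)\in\mathrm{Age}_\omega(P(3))$.

Write $\hat y$ for the one-term sequence $((y,0,0))$. Then
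$$D(P,\hat y)=\max_{s\in P}f^*\big(s,(y,0,0)\big).$$
In particular, $\eta_X(y)=[\hat y]$ defines an embedding $X\to K(X)$.

### 5.3 Extensions and functoriality

Let $X\cup\{e\}$ be a one-point extension in the age. By Lemma 5.1, any lift of it can be adjusted to extend $f$. Denote the adjusted lift by $f$ too. Let $P$ list the points $(x,f(e,x)-1,1)$ for $x\in X$. Then $[P]\notin\eta_X(X)$, and for $y\in X$,
$$D(P,\hat y)=\max_{x\in X}\big(f(e,x)+f(x,y)-1+\mathbf 1_{x=y}\big)=f(e,y).$$
Here the term $x=y$ equals $f(e,y)$, and the other terms are at most $f(e,y)$ by (4). So $[P]$ realises the extension.

Let $\alpha:X\to X'$ be an embedding, and let $f'$ be the chosen lift of $X'$. By Lemma 5.1 there is $v:X\to3\mathbb Z$ with
$$f(x,y)=f'(\alpha x,\alpha y)+v(x)-v(y).$$
The injection $(x,k,i)\mapsto(\alpha x,k+v(x),i)$ carries $f^*$ to $(f')^*$ and commutes with shifts. Applied entrywise, it induces an embedding $K(\alpha):K(X)\to K(X')$.

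Changing $v$ by a constant does not change $K(\alpha)$. If $v$ serves for $\alpha$ and $v'$ for $\beta$, then $v+v'\circ\alpha$ serves for $\beta\alpha$, and $v=0$ serves for the identity. Hence $K$ is a functor. Finally, $K(\alpha)\eta_X=\eta_{X'}\alpha$ because $v$ takes values in $3\mathbb Z$. Thus $K$ is a Katětov functor. ∎
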